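\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BMW}{\operatorname{BMW}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}

\title[DGA representations and the full twist]{Legendrian DGA representations,
the full twist,\\ and the colored Kauffman polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
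Murray and Rutherford proved that the ungraded $n$-colored ruling polynomial of a
Legendrian knot (i) is the value of the $n$-colored Kauffman polynomial at
$a^{-1}=0$ and (ii) counts the $n$-dimensional representations of the Legendrian
contact homology DGA over finite fields of characteristic two. We give a short
proof. For (i), the BMW symmetrizer is the Hecke symmetrizer times a polynomial in
the full twist that becomes a monomial at $a^{-1}=0$, and a full twist forces all
rulings of a satellite to be reduced. For (ii), representations are counted
directly on a plat diagram by repeatedly conjugating a triangular matrix.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the part of the Legendrian contact homology DGA of a knot
$K\subset\R^3$ that is visible in the Kauffman polynomial. That polynomial entered
Legendrian knot theory as a bound on the Thurston--Bennequin number \cite{FT}.
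After the discovery of the DGA \cite{Ch} and of normal rulings \cite{CP,Fu},
Rutherford \cite{Ru} identified the extreme coefficient of the framed Kauffman
polynomial with the ungraded ruling polynomial:
\begin{equation}\label{eq:uncolored}
F_K(a,z)|_{a^{-1}=0}=R^1_K(z).
\end{equation}
Henry and Rutherford \cite{HR} then showed that ruling polynomials count the
$1$-dimensional representations of the DGA over finite fields. Leverson and
Rutherford \cite{LR} extended this count to $m$-graded representations of any
dimension when $m\neq1$. The ungraded case, $m=1$, was settled by Murray and
Rutherford \cite{MR}.

Their theorem compares the $n$-colored ruling polynomial $R^1_{n,K}$, the
$n$-colored Kauffman polynomial $F_{n,K}$, and the total representation number
$\Rep_1(K,\F_q^n)$; see Definitions \ref{def:ruling}, \ref{def:Kauffman} and
\ref{def:rep}. Throughout, $z=s-s^{-1}$, and $s=q^{1/2}$ whenever a field $\F_q$ is
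present.

\begin{Theorem}[{\cite[Theorem 1.1]{MR}}]\label{thm:main}
Let $K$ be a Legendrian knot in standard contact $\R^3$ and let $n\geq1$. The
rational function $F_{n,K}(a,s)$ is regular at $a^{-1}=0$, and
\[
\Rep_1(K,\F_q^n)=R^1_{n,K}(s)=F_{n,K}(a,s)|_{a^{-1}=0}.
\]
The second equality holds in $\Q(s)$, and the first holds for every power $q$ of $2$.
\end{Theorem}

\begin{Corollary}
The number $\Rep_1(K,\F_q^n)$ is determined by the smooth knot type of $K$ together
with its contact framing.
\end{Corollary}

The only earlier proof known to us is that of \cite{MR}. For the second equality,
it recursively builds an element of a Legendrian BMW algebra that converts reduced
ruling polynomials into ordinary ones. A long computation then matches this element
with the Heckenberger--Sch\"uler recursion \cite{HS} for the symmetrizer. For the
first equality, it combines the correspondence of \cite{LR} between
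representations and augmentations of satellites with the Morse complex sequences
of \cite{HR}, passing through the DGAs of four diagrams of the satellite.

The proof below uses none of these tools. Its main point is that the coefficients
of the symmetrizer are never needed. If $\tau$ is the full twist and $h$ is the
Hecke symmetrizer, then the BMW symmetrizer is a multiple of $g(\tau)h$ for a
polynomial $g$ whose lower terms vanish at $a^{-1}=0$. Thus only satellites
containing a full twist survive the specialization, and all their rulings are
reduced. The latter fact follows from a $2\times2$ block matrix identity,
\eqref{eq:block}. The same identity lets us count representations on a single plat
diagram of $K$, with no DGA for the satellite. We take as known
\eqref{eq:uncolored} for links, the basic properties of the Hecke and BMW algebras,
and the standard facts about the DGA stated in Section \ref{sec:DGA}.

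Several ingredients come from earlier work, although we prove what we use.
Lemma~\ref{lem:type} is Barannikov's normal form \cite{Ba}. Lemma~\ref{lem:count}
is the braid case of the count in \cite{HR}, in the local form developed by Su
\cite{Su}; see also Haiden \cite{Ha} for the description by flags. Path matrices,
and the relation between rulings and the permutation braid basis of the Hecke
algebra, appear in work of K\'alm\'an \cite{Ka1,Ka2}. Reduced rulings are due to Ng
and Rutherford \cite{NR}, who established their basic properties and used the full
twist to detect the existence of representations; we do not claim
Lemma~\ref{lem:reduced} as new. The action of the twist on the BMW algebra is well
known \cite{BB,LeRa}. Our contribution is the route from these ideas to
Theorem~\ref{thm:main}.

Section \ref{sec:ruling} defines $R^1_{n,K}$ and collects the lemmas on rulings.
Section \ref{sec:Kauffman} proves the second equality of Theorem \ref{thm:main}
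(Theorem \ref{thm:Kauffman}), and Section \ref{sec:rep} proves the first
(Theorem \ref{thm:rep}).

\section{The colored ruling polynomial and triangular matrices}\label{sec:ruling}

After recalling the definitions, we model rulings of a positive braid by sequences
of triangular matrices. We then deduce the properties of reduced rulings that are
needed later.

\subsection{Rulings and satellites}

The strands of a front are numbered from the top. A \emph{pairing} of $N$ strands
is a fixed-point-free involution $\rho$ of $\{1,\dots,N\}$. Two pairs are
\emph{interlaced} if their members alternate, and $\nu(\rho)$ denotes the number of
interlacings in $\rho$. If $\rho(k)\neq k+1$, let $\rho^{(k)}$ be the pairing
obtained by exchanging $k$ and $k+1$. The pairs through $k$ and $k+1$ are
interlaced in exactly one of $\rho$ and $\rho^{(k)}$, and there $\nu$ is larger by
one.

A (normal, ungraded) \emph{ruling} of a front is a pairing of the strands over each
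generic $x$-coordinate, which changes only by the following rules. At a cusp, the
pair formed by its two branches is created or removed. At a crossing $\sigma_k$ of
strands $k$ and $k+1$, the pairing $\rho$ on the left must have $\rho(k)\neq k+1$,
and the pairing on the right is $\rho^{(k)}$ or $\rho$. The second option is called
a \emph{switch}, and is allowed only when the pairs through $k$ and $k+1$ are not
interlaced. Write $\sw(r)$ for the number of switches of a ruling $r$. For a
Legendrian link $L$,
\[
R^1_L(z)=\sum_r z^{\sw(r)-\#\{\text{right cusps}\}}.
\]

A \emph{braid} will mean a positive word $b$ in the $\sigma_k$, drawn from left to
right as a front without cusps. Its length is $\lambda(b)$. A permutation
$\beta\in S_n$ also stands for its positive permutation braid, in which any two
strands cross at most once. The \emph{full twist} is
$\tau=\tau_n=(\sigma_1\cdots\sigma_{n-1})^n$.

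For an $n$-strand braid $b$, the satellite $S(K,b)$ consists of $n$ close vertical
translates of the front of $K$, with $b$ inserted in a small \emph{box} at a place
where $K$ is oriented to the right. The $n$ copies of a strand form a \emph{band}.
Each crossing of $K$ yields $n^2$ crossings, and each cusp yields $n$ cusps and
$\binom n2$ crossings. A ruling of $S(K,b)$ is \emph{reduced} if, outside the box,
it never pairs two strands of the same band. Let $\wt R_{S(K,b)}$ be the
contribution of the reduced rulings to $R^1_{S(K,b)}$. We extend both polynomials
linearly in $b$. Put
\[
c_n=\sum_{\beta\in S_n}s^{2\lambda(\beta)}=\prod_{i=1}^n\frac{s^{2i}-1}{s^2-1},
\qquad
h=\frac1{c_n}\sum_{\beta\in S_n}s^{\lambda(\beta)}\beta .
\]

\begin{Definition}[\cite{MR}]\label{def:ruling}
The \emph{ungraded $n$-colored ruling polynomial} is $R^1_{n,K}(s)=\wt R_{S(K,h)}$.
\end{Definition}

Independence of the front and of the position of the box will follow from
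Theorem~\ref{thm:Kauffman}.

\subsection{Labelings of braids}

Fix a field $\F_q$ of characteristic $2$. Let $B_N$ be the group of invertible upper
triangular $N\times N$ matrices, and let $E_{ij}$ be the matrix units. A
\emph{differential} is an upper triangular $N\times N$ matrix $D$ with $D^2=0$ and
rank $N/2$. Its diagonal is necessarily zero. A pairing $\rho$ gives the
differential $D_\rho=\sum_{i<\rho(i)}E_{i,\rho(i)}$. The \emph{block} of $D$ on a
set of adjacent strands is the corresponding principal submatrix.

\begin{Lemma}[\cite{Ba}]\label{lem:type}
Every differential $D$ is $B_N$-conjugate to a unique $D_\rho$; we call $\rho$ its
\emph{type}. The rank of the block of $D$ on a set of adjacent strands is the
number of pairs of $\rho$ in that set.
\end{Lemma}

\begin{proof}
The depth of a vector is the index of its last nonzero coordinate, or $0$ for the
zero vector. For each $j$, choose $v_j$ of depth $j$ such that $Dv_j$ has the least
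possible depth. By minimality the nonzero $Dv_j$ have distinct depths, so there are
$N/2$ of them. If $Dv_j\ne0$ has depth $i$, then $D^2=0$ and minimality give
$Dv_i=0$, and we may replace $v_i$ by $Dv_j$. In the resulting basis, $D$ is some
$D_\rho$. Conjugating by $B_N$ conjugates every block. This gives the statement on
ranks, and these ranks determine $\rho$.
\end{proof}

Let $P_k(\xi)$ be the identity matrix with
$\left(\begin{smallmatrix}\xi&1\\1&0\end{smallmatrix}\right)$ as its block on strands
$k,k+1$. A \emph{labeling} of a braid $\sigma_{k_1}\cdots\sigma_{k_m}$ is a choice of
$\xi_1,\dots,\xi_m\in\F_q$. Starting from a differential $D_0$, it defines matrices
\[
D_j=P_{k_j}(\xi_j)^{-1}D_{j-1}P_{k_j}(\xi_j).
\]
The labeling is \emph{admissible} if all the $D_j$ are upper triangular, and hence
differentials. If the braid only moves a certain set of adjacent strands, then
admissibility depends only on the block of $D_0$ on that set.

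A \emph{grid} is a braid in which $n_1$ adjacent strands descend across the next
$n_2$. Its labels form an $n_1\times n_2$ matrix $A$. In any braid, the entries of
the product of the $P_{k_j}(\xi_j)$ are sums over left-to-right paths, where a path
may turn from the descending to the ascending strand of a crossing and then picks
up its label as a factor. In a grid a path can turn at most once. So on the strands
of the grid the product is $\left(\begin{smallmatrix}A&I\\I&0\end{smallmatrix}\right)$,
and the block of the differential changes by
\begin{equation}\label{eq:block}
\begin{pmatrix}A&I\\I&0\end{pmatrix}^{-1}
\begin{pmatrix}X&W\\0&Y\end{pmatrix}
\begin{pmatrix}A&I\\I&0\end{pmatrix}
=\begin{pmatrix}Y&0\\W+XA+AY&X\end{pmatrix}.
\end{equation}
Here $X$ and $Y$ are square of sizes $n_1$ and $n_2$.

\begin{Lemma}\label{lem:count}
Let $b$ be a braid and let $D_0$ have type $\rho$. For each admissible labeling, the
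types of the $D_j$ form a ruling of $b$. Each ruling $r$ of $b$ from $\rho$ to
$\rho'$ arises from exactly
\[
s^{\lambda(b)+\nu(\rho)-\nu(\rho')}\,z^{\sw(r)}
\]
admissible labelings, and in particular from at least one.
\end{Lemma}

\begin{proof}
The formula is multiplicative, so take $b=\sigma_k$. The cosets $P_k(\xi)B_N$
correspond to the $q$ complete flags that differ from the standard one precisely in
the $k$-th subspace. Left multiplication by $B_N$ permutes them, so we may assume
$D_0=D_\rho$. If $\rho(k)=k+1$, no label is admissible, by \eqref{eq:block}.
Otherwise the block on $k,k+1$ is zero, every label is admissible, and $\xi=0$ gives
type $\rho^{(k)}$.

Suppose the pairs through $k$ and $k+1$ are interlaced, and put $i=\rho(k)$,
$j=\rho(k+1)$. If $i$ and $j$ lie on the same side of $k$, then $i<j$ and $D_\rho$
commutes with $G=(I+\xi E_{k,k+1})(I+\xi E_{ij})$. If not, then $j<k<i$ and $D_\rho$
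commutes with $G=I+\xi E_{k,k+1}$. Since $P_k(\xi)=(I+\xi E_{k,k+1})P_k(0)$, in both
cases $P_k(\xi)B_N=GP_k(0)B_N$. Hence all $q=s^2$ labels give type $\rho^{(k)}$, and
$\nu$ drops by one.

Suppose the two pairs are not interlaced. For $\xi\neq0$ we have
$P_k(\xi)B_N=P_k(0)P_k(\xi^{-1})B_N$. The resulting type is therefore the one
obtained from $D_{\rho^{(k)}}$ with the label $\xi^{-1}$, which is $\rho$ by the
previous case. So $q-1=sz$ labels give a switch, and the remaining label gives
$\rho^{(k)}$ and raises $\nu$ by one.
\end{proof}

\subsection{Reduced rulings, the full twist, and the Hecke algebra}

A \emph{cross-section} of $S(K,b)$ is the set of $n$ adjacent strands of a band,
taken away from the cusps and crossings of $K$. It may lie in the box.

\begin{Lemma}\label{lem:reduced}
Let $r$ be a ruling of $S(K,b)$.
\begin{enumerate}
\item If some cross-section contains no pair of $r$, then $r$ is reduced.
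\item If $r$ is reduced, it has no switches near the cusps of $K$.
\item If the word $b$ begins with $\tau$, then $r$ is reduced.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first show that all cross-sections contain the same number of pairs. Crossings
in the box do not change this number. At a cusp of $K$ the $2n$ strands are paired
among themselves, so its two bands contain equally many pairs. A crossing of $K$
gives a grid, and by Lemma \ref{lem:count} the ruling of this grid comes from an
admissible labeling, say over $\F_2$. The numbers of pairs in the two bands are the
ranks of $X$ and $Y$, and by \eqref{eq:block} these blocks travel with their bands.

Now assume that this common number is zero. At a crossing of $K$ we have $X=Y=0$,
so admissibility forces $W=0$. The block is then zero throughout the grid, and no
two of its $2n$ strands are ever paired there. Near a cusp of $K$, mark each of the
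$2n$ strands $\mathsf U$ or $\mathsf L$ according as it is the upper or lower member
of its pair. The marks read $(\mathsf{UL})^n$ next to the $n$ cusps, and
$\mathsf U^n\mathsf L^n$ beyond the $\binom n2$ crossings. Passing between these
words requires $\binom n2$ adjacent transpositions. A switch leaves the word
unchanged and any other crossing makes one transposition, so there are no switches.
Each strand near the cusp is thus paired with the other branch of its own cusp.
This proves (1) and (2).

For (3), realize the ruling of $\tau$ by an admissible labeling. Each factor
$\sigma_1\cdots\sigma_{n-1}$ is a grid with $n_1=1$, so $X=0$. By \eqref{eq:block}
and admissibility, it deletes the first row and column of the $n\times n$ block and
appends a zero row and column. After $n$ factors the block is zero, and (1) applies.
\end{proof}

The Hecke algebra $H_n$ over $\Q(s)$ is generated by the $\sigma_k$, subject to the
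braid relations and $\sigma_k^2=1+z\sigma_k$. The permutation braids give a basis
$T_w$, $w\in S_n$. Writing $w'=w\circ(k\ \,k{+}1)$, we have
\begin{equation}\label{eq:Hecke}
T_w\sigma_k=\begin{cases}T_{w'},&w(k)<w(k+1),\\ T_{w'}+zT_w,&w(k)>w(k+1).\end{cases}
\end{equation}
Grouping the terms of $h$ in pairs $\{w,w'\}$ gives $h\sigma_k=sh$ in $H_n$, and
symmetrically $\sigma_kh=sh$. In particular $\tau h=\kappa h$ in $H_n$, where
$\kappa=s^{n(n-1)}$.

\begin{Lemma}\label{lem:Hecke}
The linear map $b\mapsto\wt R_{S(K,b)}$ factors through $H_n$.
\end{Lemma}

\begin{proof}
Fix a reduced ruling of the part of the front outside the box, whose pairings on
the two sides of the box differ by a permutation of the $n$ strands of the box.
Number the $n$ partners of these strands by starting below the box, going down, and
continuing from the top of the front. A pairing over the box is then recorded by a
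permutation $w$, where $w(k)$ is the number of the partner of the $k$-th strand. The
pairs through $k$ and $k+1$ are interlaced exactly when $w(k)<w(k+1)$, so the rule
for rulings at $\sigma_k$ is \eqref{eq:Hecke}. Hence the sum of $z^{\sw}$ over the
rulings of $b$ from $w_1$ to $w_2$ is the coefficient of $T_{w_2}$ in $T_{w_1}b$. Now
sum over the rulings outside the box.
\end{proof}

\section{Comparison with the colored Kauffman polynomial}\label{sec:Kauffman}

In this section we express the BMW symmetrizer through $h$ and $\tau$. The
specialization of $F_{n,K}$ can then be read off from Lemmas \ref{lem:reduced} and
\ref{lem:Hecke}.

\subsection{Definitions}

Let $e_k$ be the tangle that joins endpoints $k$ and $k+1$ on each side. We use the
Dubrovnik form $F_L(a,z)$ of the Kauffman polynomial of a framed link. Its skein
relations say that $\sigma_k-\sigma_k^{-1}=z(1-e_k)$, that a positive curl is a
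factor $a$, and that a split $0$-framed unknot is a factor $1+(a-a^{-1})/z$. The
empty link has value $1$.

\begin{Theorem}[\cite{Ru}]\label{thm:Ru}
For a Legendrian link $L\subset\R^3$ with its contact framing,
$F_L\in\Z[a^{-1},z^{\pm1}]$ and $F_L|_{a^{-1}=0}=R^1_L(z)$.
\end{Theorem}

The algebra $\BMW_n$ is the $\Q(a,s)$-span of framed tangles with $n$ endpoints on
each side, modulo these relations. If $J$ is the two-sided ideal generated by the
$e_k$, then $\BMW_n/J$ is $H_n$ with scalars extended to $\Q(a,s)$ \cite{BW}. The
\emph{symmetrizer} $\mathcal Y_n\in\BMW_n$ is the unique nonzero idempotent with
$\mathcal Y_n\sigma_k=\sigma_k\mathcal Y_n=s\mathcal Y_n$ for all $k$ \cite{HS}.

\begin{Definition}\label{def:Kauffman}
The \emph{$n$-colored Kauffman polynomial} of a framed knot $K$ is
$F_{n,K}(a,s)=F_{S(K,\mathcal Y_n)}$, where the framed satellite is extended linearly
in the pattern.
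\end{Definition}

When $K$ is Legendrian and $b$ is a positive braid, the framed satellite is the
Legendrian link $S(K,b)$ with its contact framing.

\subsection{The symmetrizer and the full twist}

Let $\mathcal O=\Z[z,a^{-1}]$. We regard the linear combination $h$ of braids as an
element of $\BMW_n$.

\begin{Proposition}\label{prop:Y}
For each $n\geq1$ there is a monic polynomial $g_n\in\mathcal O[t]$, of some degree
$d\geq1$, such that
\[
g_n(t)|_{a^{-1}=0}=t^d
\qquad\text{and}\qquad
\mathcal Y_n=\frac{g_n(\tau)\,h}{g_n(\kappa)} .
\]
\end{Proposition}

\begin{proof}
For $n=1$ take $g_1=t$. For $n\geq2$, let $C_k$ be the left half of $e_k$, a tangle
with $n$ endpoints on the left and $n-2$ on the right. Giving a full turn to a flat
ribbon that carries $n$ strands produces $\tau_n$ with a positive curl on each
strand, that is, $a^n\tau_n$. Any tangle slides along the ribbon through this turn.
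Therefore $\tau_n$ is central, and
\begin{equation}\label{eq:twist}
\tau_nC_k=a^{-2}C_k\tau_{n-2}.
\end{equation}

We construct $g_n$ inductively, together with a monic $p_n\in\mathcal O[t]$ of
positive degree satisfying $p_n(\tau_n)=0$. Start with $p_0=p_1=t-1$. For $n\geq2$,
let $d=\deg p_{n-2}$ and
\[
g_n(t)=a^{-2d}\,p_{n-2}(a^2t).
\]
This polynomial is monic, lies in $\mathcal O[t]$, and becomes $t^d$ at $a^{-1}=0$. By
\eqref{eq:twist}, $g_n(\tau_n)C_k=a^{-2d}C_k\,p_{n-2}(\tau_{n-2})=0$. Since $\tau_n$
is central, it follows that
\[
g_n(\tau_n)J=0 .
\]
Let $\chi$ be the characteristic polynomial of multiplication by $\tau_n$ on $H_n$.
It lies in $\Z[z][t]$ by \eqref{eq:Hecke}, and $\chi(\tau_n)\in J$. So $p_n=g_n\chi$
completes the induction.

Now set $\mathcal Y=g_n(\tau)h/g_n(\kappa)$. The denominator is nonzero, since it
specializes to $\kappa^d$. The elements $h\sigma_k-sh$ and $\sigma_kh-sh$ lie in $J$,
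so $\mathcal Y\sigma_k=\sigma_k\mathcal Y=s\mathcal Y$. This gives
$\mathcal Y\tau=\kappa\mathcal Y$ and $\mathcal Yh=\mathcal Y$, and hence
$\mathcal Y^2=\mathcal Y$. Finally $\mathcal Y\neq0$, because its image modulo $J$ is
$h$. Thus $\mathcal Y=\mathcal Y_n$.
\end{proof}

For example, $g_2(t)=t-a^{-2}$ and
$\mathcal Y_2=(\sigma_1^2-a^{-2})(1+s\sigma_1)\big/\big((s^2-a^{-2})(1+s^2)\big)$.

\begin{Theorem}\label{thm:Kauffman}
For every Legendrian knot $K$, the function $F_{n,K}$ is regular at $a^{-1}=0$, and
$F_{n,K}|_{a^{-1}=0}=R^1_{n,K}$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:Y}, $g_n(\kappa)F_{n,K}$ is an $\mathcal O$-linear
combination of the $F_{S(K,\tau^jh)}$ with $0\leq j\leq d$. Each $\tau^jh$ is a
$\Q(s)$-linear combination of positive braids, so Theorem \ref{thm:Ru} shows that
$F_{S(K,\tau^jh)}$ is a polynomial in $a^{-1}$ with constant term
$R^1_{S(K,\tau^jh)}$. At $a^{-1}=0$ only the term $j=d$ remains, and $g_n(\kappa)$
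becomes $\kappa^d\neq0$. Hence $F_{n,K}$ is regular there, and
\[
F_{n,K}|_{a^{-1}=0}=\kappa^{-d}R^1_{S(K,\tau^dh)}
=\kappa^{-d}\wt R_{S(K,\tau^dh)}=\wt R_{S(K,h)}.
\]
The second equality is Lemma \ref{lem:reduced}(3). The third is
Lemma \ref{lem:Hecke}, since $\tau^dh=\kappa^dh$ in $H_n$.
\end{proof}

\section{Comparison with representation numbers}\label{sec:rep}

It remains to count representations. For a plat front they are, up to free
parameters, admissible labelings of a cabled braid, and Lemma \ref{lem:count}
applies.

\subsection{The DGA and its representations}\label{sec:DGA}

Let $(\mathcal A(K),\partial)$ be the fully noncommutative Legendrian contact
homology DGA over $\Z/2$, with $\ell\geq1$ base points. It is freely generated by the
Reeb chords and by invertible elements $t_1,\dots,t_\ell$, one for each base point.
For $q$ a power of $2$, a \emph{representation} is a unital ring homomorphism
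$f\colon\mathcal A(K)\to\operatorname{Mat}_n(\F_q)$ with $f\circ\partial=0$.

\begin{Definition}[\cite{LR,MR}]\label{def:rep}
If $K$ has $\operatorname{rb}(K)$ Reeb chords, its \emph{total representation number}
is
\[
\Rep_1(K,\F_q^n)=q^{-n^2\operatorname{rb}(K)/2}\,|\GL_n(\F_q)|^{-\ell}\cdot
\#\{\text{representations}\}.
\]
\end{Definition}

We use three standard facts.

\smallskip
\emph{Invariance.} The number $\Rep_1(K,\F_q^n)$ depends only on the Legendrian
isotopy class of $K$, and not on the base points \cite[Section 3]{LR}.

\smallskip
\emph{Base points.} Sliding the base points along $K$ changes the DGA by an
isomorphism that fixes each $t_k$. Once they are gathered in one place, $\partial$
involves them only through their product, taken in order along $K$
\cite[Theorems 2.20 and 2.21]{NR}. Consequently, the number of representations with
prescribed values $f(t_2),\dots,f(t_\ell)\in\GL_n(\F_q)$ does not depend on those
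values.

\smallskip
\emph{Plat fronts} \cite{Ng,Si}. Every $K$ is Legendrian isotopic to a plat: $\ell$
left cusps, then a braid $b=\sigma_{k_1}\cdots\sigma_{k_m}$ on $2\ell$ strands, then
$\ell$ right cusps. On each side the $k$-th cusp joins strands $2k-1$ and $2k$. After
resolution, the Reeb chords are the crossings $a_1,\dots,a_m$ and the right cusps
$a'_1,\dots,a'_\ell$. Put the $k$-th base point on the loop at $a'_k$. The disks
counted by $\partial$ are these loops and the embedded disks of the front that run
from a left cusp to a chord, with convex corners at crossings.

To organize the latter disks, let $M_j$ be the strictly upper triangular
$2\ell\times2\ell$ matrix whose $(u,v)$ entry is the sum of the words of the partial
disks that begin at a left cusp and end between strands $u<v$, just after the $j$-th
crossing. Then $M_0=\sum_kE_{2k-1,2k}$ and
\begin{equation}\label{eq:DGA}
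\partial a_j=(M_{j-1})_{k_j,k_j+1},\qquad
\partial a'_k=t_k^{\pm1}+(M_m)_{2k-1,2k}.
\end{equation}
At the crossing $a_j$, the upper boundary of a disk may turn a corner on strand
$k_j+1$, which multiplies its word by $a_j$ on the left. The lower boundary may turn
on strand $k_j$, which multiplies it by $a_j$ on the right. Otherwise the boundaries
follow their strands. In matrix form,
\begin{equation}\label{eq:M}
M_j=P_{k_j}(a_j)^{-1}\,M'_{j-1}\,P_{k_j}(a_j),
\end{equation}
where $M'_{j-1}$ is $M_{j-1}$ with the entry $\partial a_j$ replaced by $0$.

\subsection{The count}

\begin{Theorem}\label{thm:rep}
For every Legendrian knot $K$ and every power $q$ of $2$,
$\Rep_1(K,\F_q^n)=R^1_{n,K}(q^{1/2})$.
\end{Theorem}

\begin{proof}
Both sides are Legendrian invariants, the right side by Theorem \ref{thm:Kauffman},
so we may assume that $K$ is a plat as above. Let $\hat b$ be the $n$-copy of $b$. It
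has $2\ell$ bands and consists of $m$ grids of size $n\times n$.

For $w\in S_n$, let $\rho_w$ pair the $i$-th strand of band $1$ with the $w(i)$-th
strand of band $2$, and, for $k\geq2$, the $i$-th strand of band $2k-1$ with the
$i$-th strand of band $2k$. Then $\nu(\rho_\id)-\nu(\rho_w)=\lambda(w)$. Let $Z_w$ be
the sum of $z^{\sw(r)}$ over the rulings $r$ of $\hat b$ from $\rho_\id$ to $\rho_w$.
Let $\mathcal N$ be the number of representations with $f(t_k)\in B_n$ for all
$k\geq2$. We express both sides of the theorem through the $Z_w$.

\smallskip
\textbf{Step 1.} \emph{Choices of $f(a_1),\dots,f(a_m)$ with all $f(\partial a_j)=0$
correspond bijectively to admissible labelings of $\hat b$ starting from
$f(M_0)=D_{\rho_\id}$. The final differential is $f(M_m)$.}

Label the $j$-th grid by the entries of $f(a_j)$. Suppose inductively that the
matrix before this grid is $f(M_{j-1})$. In \eqref{eq:block} we then have $X=Y=0$ and
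$W=f(\partial a_j)$. If $W\neq0$, the matrix after the grid is not upper triangular.
If $W=0$, the block is zero throughout the grid. All the intermediate matrices are
then upper triangular, and the last one is $f(M_j)$ by \eqref{eq:M}.

\smallskip
\textbf{Step 2.} \emph{We have
$\mathcal N=q^{n^2\ell}s^{n^2m}\sum_{w}s^{\lambda(w)}Z_w$.}

The matrices $f(a'_k)$ are arbitrary, which gives the factor $q^{n^2\ell}$. By
\eqref{eq:DGA}, the equation $f(\partial a'_k)=0$ says that $f(t_k)^{\pm1}$ is the
submatrix $W_k$ of $f(M_m)$ with rows in band $2k-1$ and columns in band $2k$. So we
must count admissible labelings for which $W_1$ is invertible and $W_k\in B_n$ for
$k\geq2$.

The block of $f(M_m)$ on each single band is zero. Hence conjugating by an upper
triangular matrix only multiplies $W_k$ on the left and right by elements of $B_n$,
and our conditions depend only on the type $\rho$ of $f(M_m)$. For $D_\rho$, each
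$W_k$ is a partial permutation matrix, and the conditions say exactly that
$\rho=\rho_w$ for some $w$. Lemma \ref{lem:count} now gives the formula.

\smallskip
\textbf{Step 3.} \emph{We have
$R^1_{n,K}=c_n^{-1}z^{-n\ell}\sum_{w}s^{\lambda(w)}Z_w$.}

Place the box just to the right of $\hat b$, on whichever of bands $1$ and $2$ is
oriented to the right. By Lemma \ref{lem:reduced}(2), a reduced ruling of
$S(K,\beta)$ has no switches near the cusps. Its pairing is therefore $\rho_\id$ both
to the left of $\hat b$ and to the right of the box. Conversely, any ruling of the
braid in between with these end pairings extends over the cusps without switches,
and the result is reduced by Lemma \ref{lem:reduced}(1).

Now cross the box from right to left. In $\rho_\id$ the $n$ pairs that meet the box
are mutually interlaced. Two strands of $\beta$ cross at most once, so their pairs
are still interlaced when they meet, and no switch is possible. Thus the ruling of
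the box is unique, and the pairing on its left is $\rho_w$ with $w=\beta^{\pm1}$. The
sign depends only on which band carries the box. The satellite has $n\ell$ right
cusps, so $\wt R_{S(K,\beta)}=z^{-n\ell}Z_w$. Since $\lambda(w)=\lambda(\beta)$, the
formula follows from Definition \ref{def:ruling}.

\smallskip
\textbf{Step 4.} \emph{Normalization.}

We have $|B_n|=(q-1)^nq^{n(n-1)/2}=s^{n^2}z^n$ and $|\GL_n(\F_q)|=c_n|B_n|$. By the
fact about base points, the total number of representations is
$c_n^{\ell-1}\mathcal N$. As $\operatorname{rb}(K)=m+\ell$, Steps 2 and 3 give
\[
\Rep_1(K,\F_q^n)
=\frac{c_n^{\ell-1}\,\mathcal N}{s^{n^2(m+\ell)}\,\big(c_ns^{n^2}z^n\big)^{\ell}}
=\frac{z^{-n\ell}}{c_n}\sum_{w\in S_n}s^{\lambda(w)}Z_w
=R^1_{n,K}. \qedhere
\]
\end{proof}

Theorems \ref{thm:Kauffman} and \ref{thm:rep} together prove Theorem \ref{thm:main}.

\end{document}
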